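\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\large \bf On the failure of the Lefschetz property for\\ local face modules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Larson and Stapledon conjectured that, in characteristic zero, the generic local face module of every vertex-induced triangulation of a simplex has the strong Lefschetz property. This would explain the expected unimodality of local $h$-polynomials. We disprove the conjecture by constructing a vertex-induced triangulation of the $14$-dimensional simplex for which even the weak Lefschetz property fails, over every field and for every special system of parameters. We also show that no bounded number of linear forms can take the place of a Lefschetz element. The same algebraic obstruction gives a balanced $11$-dimensional polytope that refutes the colored Lefschetz conjecture of Cook, Juhnke-Kubitzke, Murai and Nevo.

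\noindent \emph{AMS Classification 2020:} 05E45, 13F55, 13E10, 57Q35

\section{Introduction}

This paper disproves a conjecture of Larson and Stapledon \cite{LS}, according to which the local $h$-polynomials of vertex-induced triangulations are governed by a hard Lefschetz theorem.

We begin with the definitions. Let $V$ be a set with $n$ elements. A (topological) \emph{triangulation} of the simplex $2^V$ is a finite simplicial complex $\Gamma$ with a \emph{carrier map} $\sigma\colon\Gamma\to 2^V$ satisfying the following condition: for each $F\subseteq V$, the set $\Gamma_F=\sigma^{-1}(2^F)$ is a subcomplex homeomorphic to a ball of dimension $|F|-1$, and $\sigma^{-1}(F)$ is the set of its interior faces. The triangulation is \emph{vertex-induced} if the carrier of every face is the union of the carriers of its vertices. All geometric triangulations have this property. Stanley \cite{Stanley} defined the \emph{local $h$-polynomial}
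\[
\ell_V(\Gamma,x)=\sum_{F\subseteq V}(-1)^{n-|F|}\,h(\Gamma_F,x)=\sum_{i=0}^n\ell_i x^i ,
\]
where $h$ denotes the usual $h$-polynomial, and proved that $\ell_i=\ell_{n-i}$.

Much of the work on these polynomials concerns unimodality and its strengthenings. For edgewise subdivisions of the simplex, Zhang \cite{Zhang} and Leander \cite{Leander} proved that $\ell_V(\Gamma,x)$ is real-rooted. Athanasiadis \cite{Ath24} extended this to barycentric subdivisions, and to sufficiently fine edgewise subdivisions, of arbitrary geometric triangulations. Stanley \cite{Stanley} deduced unimodality for all regular triangulations from the relative hard Lefschetz theorem, and conjectured it for the wide class of quasi-geometric triangulations. Athanasiadis \cite{Ath12} found a counterexample, which is not vertex-induced, and asked whether unimodality holds in the vertex-induced case; see also \cite[Section 2]{AthSurvey}.

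The general approach to this question is algebraic. Let $\F$ be a field and let $\F[\Gamma]$ be the face ring of a vertex-induced triangulation, with a variable $X_v$ for each vertex $v$. A linear system of parameters (l.s.o.p.) $\theta=(\theta_i)_{i\in V}$ is \emph{special} if $\theta_i$ involves only variables $X_v$ with $i\in\sigma(v)$. The \emph{local face module} $L=L_\theta(\Gamma)$ is the image in $\F[\Gamma]/(\theta)$ of the ideal generated by the monomials of the interior faces. By a theorem of Stanley \cite{Stanley}, its component $L^i$ of degree $i$ has dimension $\ell_i$. The module has the \emph{strong Lefschetz property} if there is a linear form $\lambda$ such that $\lambda^{n-2i}\colon L^i\to L^{n-i}$ is bijective for all $i\le n/2$. It has the \emph{weak Lefschetz property} if, for each $i$, some linear form gives a map $L^i\to L^{i+1}$ of full rank.

Larson and Stapledon \cite[Conjecture 1.7]{LS} conjectured that $L$ has the strong Lefschetz property whenever $\Gamma$ is vertex-induced, $\F$ has characteristic zero and $\theta$ is a generic special l.s.o.p. This is the local counterpart of the generic Lefschetz theorem for simplicial spheres \cite{Adiprasito,KX,PP}. They proved the conjecture for regular triangulations and for $n\le4$, and they proved injectivity from $L^1$ to $L^2$ for $n\ge3$. They also gave counterexamples in positive characteristic. Those are regular triangulations, so they do satisfy the conjecture in characteristic zero.

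Our main result is the following.

\begin{thm}\label{main}
In each of the statements below, the conclusion holds over every field and for every special l.s.o.p.
\begin{enumerate}
\item[\rm(a)] For $n=15$ there is a vertex-induced triangulation of $2^V$ such that, for every linear form $\lambda$, the map $\lambda\colon L^7\to L^8$ is neither injective nor surjective.
\item[\rm(b)] For every $n\ge17$ there is a vertex-induced triangulation of $2^V$ such that $L$ does not have the strong Lefschetz property.
\item[\rm(c)] For every positive integer $R$ there are an odd integer $n=2k+1$ and a vertex-induced triangulation of $2^V$ such that $L$ has a graded quotient module $M$ with $\dim M^{k+1}>R\cdot\dim M^k$.
\end{enumerate}
\end{thm}

In (c) the spaces $L^k$ and $L^{k+1}$ have the same dimension, and yet $\lambda_1L^k+\dots+\lambda_RL^k\ne L^{k+1}$ for all linear forms $\lambda_1,\dots,\lambda_R$. We stress that Theorem \ref{main} does not decide whether $\ell_V(\Gamma,x)$ is always unimodal. It shows that unimodality cannot in general come from a Lefschetz element of the local face module. We also do not claim that our examples are geometric.

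Our obstruction applies to a second conjecture. A $(d-1)$-dimensional complex $\Delta$ is \emph{balanced} if its graph is properly colored with $d$ colors. The $d$ sums of the variables in the color classes then form the \emph{colored l.s.o.p.}\ $\theta$. Cook, Juhnke-Kubitzke, Murai and Nevo \cite{CJMN} conjectured that, in characteristic zero, $\F[\Delta]/(\theta)$ has the strong Lefschetz property for all balanced spheres, or at least for all boundaries of balanced polytopes. They proved this for $d=3$. For a multigraded variant, see Oba \cite{Oba}.

\begin{thm}\label{balanced}
There is a simplicial $11$-polytope with balanced boundary complex $\Delta$ such that, over every field, no linear form gives a surjection from degree $5$ to degree $6$ of $\F[\Delta]/(\theta)$, where $\theta$ is the colored l.s.o.p.
\end{thm}

\section{Proof of Theorem \ref{main}}

The proof has three steps. We first show that a complex which embeds piecewise linearly in a simplex, with prescribed carriers, is a subcomplex of a vertex-induced triangulation. We then write down such an embedding for an explicit family of complexes. Finally, we show that these complexes force the local face module to have a small monomial quotient, in which the failure can be seen directly.

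We use two results from piecewise linear (PL) topology. Part (a) below is due to Nevo \cite[Theorem 1.4]{Nevo}. Part (b) follows from Newman's theorem \cite[Corollary 3.13]{RS}.

\begin{lem}\label{pl}
Let $S$ be a simplicial PL sphere of positive dimension.
\begin{enumerate}
\item[\rm(a)] Let $\{a,v\}$ be an edge of $S$. Suppose that $E\cup\{a,v\}\in S$ whenever $E\cup\{a\}$ and $E\cup\{v\}$ are in $S$. Then identifying $v$ with $a$ gives a PL sphere of the same dimension.
\item[\rm(b)] The faces of $S$ that do not contain a given vertex form a PL ball of the same dimension, whose boundary is the link of that vertex.
\end{enumerate}
\end{lem}

A \emph{labelled complex} is a finite simplicial complex $K$ with a nonempty label $\sigma(v)\subseteq V$ for each vertex $v$. For a face $G$ we put $\sigma(G)=\bigcup_{v\in G}\sigma(v)$. A triangulation of $2^V$ \emph{contains} $K$ if it has $K$ as a subcomplex and each $G\in K$ has carrier $\sigma(G)$. We call a triangulation $\Gamma$ \emph{PL} if all $\Gamma_F$ are PL balls.

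Let $C(K)$ be the set of nonnegative vectors, indexed by the vertices of $K$, whose support is a face of $K$. A map on $C(K)$ is \emph{piecewise linear} if it is linear on each cone of some finite fan subdividing $C(K)$. This holds for all functions built from linear forms by linear combinations, minima, maxima and absolute values. A \emph{realization} of $K$ is an injective piecewise linear map $\Phi\colon C(K)\to\R_{\ge0}^V$ such that
\[
\supp\Phi(u)=\sigma(\supp u)\qquad\text{for all }u\in C(K).
\]

The following result is our key tool. Without carriers, such a statement was proved by Adiprasito and Pat\'akov\'a \cite{AP}, and the idea of undoing a subdivision by edge contractions is taken from their work.

\begin{thm}\label{key}
If a labelled complex $K$ has a realization, then some vertex-induced triangulation of $2^V$ contains $K$.
\end{thm}

\begin{proof}
\emph{Step 1.} Suppose that a PL triangulation $\Gamma$ contains a labelled complex $J$. We claim that $\Gamma$ may be chosen so that
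\begin{enumerate}
\item[(i)] $\Gamma$ is vertex-induced;
\item[(ii)] every face of $\Gamma$ with all its vertices in $J$ belongs to $J$;
\item[(iii)] every minimal nonface of $\Gamma$ with at least three elements is a minimal nonface of $J$.
\end{enumerate}
Stellarly subdivide all faces $E\in\Gamma\setminus J$ in order of decreasing dimension, and call the new vertices $v_E$. The result is a PL triangulation whose faces are the sets
\[
G\cup\{v_{E_1},\dots,v_{E_j}\},\qquad G\in J,\quad G\subsetneq E_1\subsetneq\dots\subsetneq E_j,\quad E_i\in\Gamma\setminus J.
\]
For $j>0$ the carrier of such a face is that of its vertex $v_{E_j}$. This gives (i) and (ii). A set of pairwise adjacent vertices is a face as soon as its vertices in $J$ form a face of $J$. This gives (iii).

\emph{Step 2.} Let $J^+$ be obtained from a labelled complex $J$ by subdividing an edge $\{a,b\}$ with a new vertex $v$, labelled $\sigma(a)\cup\sigma(b)$. We claim that if some PL triangulation $\Gamma$ contains $J^+$, then some PL triangulation contains $J$.

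Choose $\Gamma$ as in Step 1 for $J^+$. The faces of $J^+$ are the faces of $J$ not containing $\{a,b\}$, together with the sets $E\cup\{v\}$ such that $\{a,b\}\not\subseteq E$ and $E\cup\{a,b\}\in J$. Hence, if $E\cup\{a\}$ and $E\cup\{v\}$ lie in $J^+$, so does $E\cup\{a,v\}$. Thus no minimal nonface of $J^+$ contains the edge $\{a,v\}$. By (iii), the same is true in $\Gamma$. Consequently,
\begin{equation}\label{link}
E\cup\{a\},\ E\cup\{v\}\in\Gamma\quad\Longrightarrow\quad E\cup\{a,v\}\in\Gamma .
\end{equation}
By (i) and the inclusion $\sigma(a)\subseteq\sigma(v)$, we also have
\begin{equation}\label{chain}
\sigma(E\cup\{a\})\subseteq\sigma(E\cup\{v\})=\sigma(E\cup\{a,v\}),
\end{equation}
as far as these sets are faces.

Let $\pi$ be the map identifying $v$ with $a$. We check that $\pi(\Gamma_F)$ is a PL ball of dimension $|F|-1$ with boundary $\pi(\partial\Gamma_F)$. If $\sigma(v)\not\subseteq F$, nothing changes. Otherwise, attach a cone with a new apex $o$ over $\partial\Gamma_F$ to obtain a PL sphere $S$. The boundary $\partial\Gamma_F$ consists of the faces whose carriers are proper subsets of $F$. So \eqref{link} and \eqref{chain} show that $S$ satisfies the hypothesis of Lemma \ref{pl}(a), and $\pi(S)$ is a PL sphere. Our assertion now follows from Lemma \ref{pl}(b), applied to the vertex $o$.

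By \eqref{chain}, the carriers of the preimages of a face of $\pi(\Gamma)$ form a chain. Define the carrier of that face to be the smallest one. The faces with carrier contained in $F$ then form $\pi(\Gamma_F)$, and those with carrier properly contained in $F$ form $\pi(\partial\Gamma_F)$. Hence $\pi(\Gamma)$ is a PL triangulation.

Let $G\in J$. If $\{a,b\}\not\subseteq G$, then $G\in J^+$, and $G$ is its own preimage of smallest carrier. If $\{a,b\}\subseteq G$, then $G\notin\Gamma$ by (ii), while $(G\setminus\{a\})\cup\{v\}$ is a preimage of $G$ with carrier $\sigma(G)$. Therefore $\pi(\Gamma)$ contains $J$.

\emph{Step 3.} Let $\Phi$ be a realization of $K$. Choose a linear subdivision $K'$ of $K$ such that $\Phi$ is linear on the cone over each face of $K'$. The images of these cones form a simplicial fan, which meets the standard simplex of $\R^V$ in a geometric copy of $K'$. We obtain a PL embedding $\phi$ of $K$ in this simplex. It maps the relative interior of each $G\in K$ into the relative interior of the face $\sigma(G)$. By \cite[Theorem 2.14]{RS}, there are a linear subdivision $K''$ of $K$ and a geometric triangulation $\Gamma_0$ of the simplex for which $\phi$ is simplicial.

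Choose finitely many hyperplanes such that every simplex of $K''$ is an intersection of closed half-spaces bounded by them. Starting from $K$, treat these hyperplanes in turn. As long as some edge has its ends strictly on opposite sides of the current hyperplane, subdivide that edge at the crossing point. Each subdivision lowers the number of such edges. We arrive at a complex $K^*$ which refines $K''$ and is obtained from $K$ by edge subdivisions. Label its new vertices as in Step 2.

The subdivision $\phi(K^*)$ of $\phi(K'')$ extends to a subdivision of $\Gamma_0$: in order of increasing dimension, cone the boundary of each face outside $\phi(K'')$ from its barycenter. This geometric triangulation contains $K^*$. Repeated use of Step 2 gives a PL triangulation containing $K$, and Step 1 makes it vertex-induced.
\end{proof}

We next construct the realizations. Let $X$ be the set of $u\in\R_{\ge0}^5$ with at most three nonzero coordinates, and let $X_1\subseteq X$ consist of those with at most one. For a vector $u$ of any length, write $r(u)=\sum_iu_i$ and $\mu(u)=\sum_i i\,u_i$. On $X$ define
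\begin{align*}
t_j(u)&=\sum_{i=1}^5|i-j|\,u_i-|\mu(u)-j\,r(u)|\qquad(j=2,3,4),\\
\tau(u)&=\min_{1\le i\le5}|\mu(u)-i\,r(u)|,\\
\gamma&=3t_2-t_3,\qquad\qquad \varepsilon=3t_4-t_3+2|\gamma|+9\tau .
\end{align*}

\begin{lem}\label{block}
These functions have the following properties.
\begin{enumerate}
\item[\rm(a)] A point of $X$ is determined by the values of $r,\mu,\gamma,\varepsilon$.
\item[\rm(b)] We have $\gamma=\varepsilon=0$ on $X_1$, and $\varepsilon(u)\ge0$ if $|\supp u|\le2$.
\item[\rm(c)] We have $\varepsilon\ge9\tau-2r$ on $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $S_j(u)=\sum_i|i-j|u_i$. The values of $r,\mu,\gamma,\varepsilon$ determine those of the four independent linear forms $r$, $\mu$, $3S_2-S_3$ and $3S_4-S_3$. Their common kernel is spanned by $(1,1,-4,1,1)$. If two nonnegative vectors differ by a nonzero multiple of this vector, then one of them has at least four nonzero coordinates.

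(b) All $t_j$ and $\tau$ vanish on $X_1$, and they are nonnegative on $X$. Let $\supp u=\{a,b\}$ with $a<b$. Then $t_j=2\min\{(j-a)u_a,(b-j)u_b\}$ if $a<j<b$, and $t_j=0$ otherwise. We may assume $t_3>0$, so that $a<3<b$. If $b=5$, then $2t_4\ge t_3$. If $(a,b)=(2,4)$, then $|\gamma|=t_3$. If $(a,b)=(1,4)$, then $2t_2\ge t_3$ and so $2\gamma\ge t_3$. In each case $\varepsilon\ge0$.

(c) This follows from $t_4\ge0$ and $t_3\le2r$.
\end{proof}

Fix $m\ge2$ and let $\zeta=\exp(2\pi\sqrt{-1}/m)$. Let $Y$ be the set of tuples $\bu=(u^1,\dots,u^m)\in X^m$ with at most one component outside $X_1$. On $Y$ define $r_j=r(u^j)$ and
\begin{align*}
D_{jl}&=\min\big\{\max\{-\varepsilon(u^j),0\},\ r_l/4\big\}\qquad(j\ne l),\\
q_j&=\mu(u^j)+\sum_{l\ne j}D_{lj},\\
w_j&=\varepsilon(u^j)+2\sum_{l\ne j}D_{jl}+m\,|\gamma(u^j)|+\sqrt{-1}\,\gamma(u^j),\\
s&=\sum_{j=1}^m\zeta^jw_j,\qquad\qquad \eta=-\sum_{j=1}^m\re w_j .
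\end{align*}
The terms $D_{jl}$ play the role of van Kampen's finger moves. Note that if $u^j\in X_1$, then $w_j=0$ and $D_{jl}=0$ for all $l$.

\begin{lem}\label{gadget}
Suppose that two distinct points of $Y$ have the same values of $s$ and of all $r_j$ and $q_j$. Then they have different values of $\eta$. Moreover, the point with the larger value has a component with three nonzero coordinates.
\end{lem}

\begin{proof}
Call the points $\bu$ and $\bv$. Suppose first that, for some $j$, we have $u^l,v^l\in X_1$ for all $l\ne j$. For such $l$ we have $q_l=\mu(u^l)+D_{jl}$, where $\mu(u^l)$ is an integer multiple of $r_l$ and $0\le D_{jl}\le r_l/4$. So $r_l$ and $q_l$ determine $u^l$ and $D_{jl}$. Next, $q_j=\mu(u^j)$, and $w_j=\zeta^{-j}s$ determines $\gamma(u^j)$ and $\varepsilon(u^j)$. Lemma \ref{block}(a) gives $\bu=\bv$, a contradiction.

Hence $u^j\notin X_1$ and $v^l\notin X_1$ for some $j\ne l$. In particular $r_j,r_l>0$, we have $u^l,v^j\in X_1$, and
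\begin{equation}\label{rotate}
s=\zeta^jw_j(\bu)=\zeta^lw_l(\bv).
\end{equation}
Let $\Omega=\{z\in\C:\re z\ge m|\im z|\}$. We claim that $w_j(\bu)$ or $w_l(\bv)$ is a nonzero element of $\Omega$.

Comparing the values of $q_l$ gives
\begin{equation}\label{shift}
\mu(v^l)=\mu(u^l)+D_{jl}(\bu),
\end{equation}
and hence $\tau(v^l)=D_{jl}(\bu)$. If $D_{jl}(\bu)=r_l/4$, then $\varepsilon(v^l)>0$ by Lemma \ref{block}(c), and the claim holds. By symmetry it also holds if $D_{lj}(\bv)=r_j/4$. In the remaining case $D_{jl}(\bu)=\max\{-\varepsilon(u^j),0\}$, so
\[
\re w_j(\bu)-m|\im w_j(\bu)|\ge|\varepsilon(u^j)|,
\]
and the corresponding inequality holds for $w_l(\bv)$. Thus both numbers lie in $\Omega$. If both were zero, then $\varepsilon$ and $\gamma$ would vanish at $u^j$ and $v^l$, and $D_{jl}(\bu)$ would be zero. By \eqref{shift} and Lemma \ref{block}(a), this would give $v^l=u^l\in X_1$, which is false. The claim follows.

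By symmetry, assume that $0\ne w_j(\bu)\in\Omega$. Nonzero elements of $\Omega$ have argument less than $\pi/m$ in absolute value. By \eqref{rotate}, the number $w_l(\bv)$ has the same modulus as $w_j(\bu)$, and its argument exceeds $\pi/m$ in absolute value. Therefore $\re w_l(\bv)<\re w_j(\bu)$, which means that $\eta(\bv)>\eta(\bu)$. Also $w_l(\bv)\notin\Omega$, so $\varepsilon(v^l)<0$. By Lemma \ref{block}(b), the vector $v^l$ has three nonzero coordinates.
\end{proof}

We can now define our complexes. Let $\Sigma$ be a simplicial complex on $\{1,\dots,g\}$ which is realized by a complete simplicial fan in $\R^h$, with ray generators $\rho_1,\dots,\rho_g$. Take disjoint five-element sets $W_{ij}$ for $1\le i\le g$ and $1\le j\le m$. Let $K_0$ be the complex of all sets $G$ for which the numbers $a_{ij}=|G\cap W_{ij}|$ satisfy the following conditions:
\begin{enumerate}
\item[(K1)] $a_{ij}\le3$ for all $i,j$;
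\item[(K2)] for each $i$, there is at most one $j$ with $a_{ij}\ge2$;
\item[(K3)] the set of all $i$ such that $a_{ij}=3$ for some $j$ is a face of $\Sigma$.
\end{enumerate}
Thus $C(K_0)\subseteq Y^g$. We write $r_{ij},q_{ij},w_{ij},s_i,\eta_i$ for the functions above on the $i$th factor.

We collect the real and imaginary parts of the $w_{ij}$ into a vector $w\in\R^H$. For $m\ge3$, the index set $H$ has one element for each $\re w_{ij}$ and one for each $\im w_{ij}$. For $m=2$ we economize, and replace the two coordinates $\im w_{i1},\im w_{i2}$ by the single coordinate $\im w_{i2}-\im w_{i1}$. In both cases, let $H_{ij}\subseteq H$ index the two coordinates that involve $w_{ij}$. The formula
\[
\Pi(w)=\Big(s_1,\dots,s_g,\ \sum_{i=1}^g\eta_i\rho_i\Big)
\]
defines a linear map $\Pi\colon\R^H\to\C^g\times\R^h$. It is surjective, because adding the same real number to $w_{i1},\dots,w_{im}$ changes $\eta_i$ and fixes $s_i$. Let $\nu_1,\dots,\nu_c$ be a basis of its kernel, where $c=|H|-2g-h$.

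Let $V$ consist of $H$ and of new elements $p_{ij}$, $p'_{ij}$ and $o_1,\dots,o_c$. Give all vertices in $W_{ij}$ the label $H_{ij}\cup\{p_{ij},p'_{ij}\}$. For $1\le l\le c$, let $Z_l$ be a complex consisting of $|H|+2$ isolated vertices, all labelled $H\cup\{o_l\}$. Define $K$ to be the join
\[
K=K(\Sigma,m)=K_0*Z_1*\dots*Z_c .
\]
We call the sets $W_{ij}$ and $Z_l$ the \emph{blocks} of $K$. Their number is $b=gm+c$, and
\begin{equation}\label{count}
n=|V|=|H|+2gm+c=2b+2g+h .
\end{equation}

\begin{lem}\label{realize}
The labelled complex $K(\Sigma,m)$ has a realization.
\end{lem}

\begin{proof}
We first show that a point $u\in C(K_0)$ is determined by $\Pi(w(u))$ and the numbers $r_{ij}(u),q_{ij}(u)$. Suppose that $u$ and $v$ give the same values, and put $\delta_i=\eta_i(u)-\eta_i(v)$. Then
\[
\sum_{\delta_i>0}\delta_i\rho_i=\sum_{\delta_i<0}|\delta_i|\,\rho_i .
\]
By Lemma \ref{gadget} and (K3), applied to $u$ and to $v$, both index sets are faces of $\Sigma$. They are disjoint, and the cones of $\Sigma$ form a simplicial fan, so both are empty. Hence all $\delta_i$ vanish, and Lemma \ref{gadget} gives $u=v$.

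Write a point of $C(K)$ as $(u,z^1,\dots,z^c)$, where $u\in C(K_0)$ and $z^l\in C(Z_l)$. Let the coordinates of $\Phi$ at $p_{ij}$, $p'_{ij}$ and $o_l$ be $r_{ij}(u)$, $q_{ij}(u)$ and $r(z^l)$, respectively. Each is positive when the point has a nonzero entry in the corresponding block, and is zero otherwise. Let the component of $\Phi$ in $\R^H$ be
\begin{equation}\label{public}
w(u)+\sum_{l=1}^c\mu(z^l)\,\nu_l+N\chi .
\end{equation}
Here, for $a\in H$, the coordinate $\chi_a$ is the sum of the values of $r$ on those blocks whose label contains $a$. The $a$th coordinate of $w(u)+\sum_l\mu(z^l)\nu_l$ is bounded in absolute value by a constant multiple of $\chi_a$. So, for a large constant $N$, the map $\Phi$ is nonnegative and has the required supports. It is clearly piecewise linear.

It remains to recover a point from its image. The image gives all $r_{ij}$, $q_{ij}$ and $r(z^l)$, and hence $\chi$. Subtracting $N\chi$ from \eqref{public} and applying $\Pi$ gives $\Pi(w(u))$, and hence $u$. Since the $\nu_l$ are independent, we then obtain every $\mu(z^l)$. Finally, $z^l$ has at most one nonzero coordinate, so it is determined by $r(z^l)$ and $\mu(z^l)$.
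\end{proof}

We turn to the algebra. Let $B=B(\Sigma,m)$ be the monomial quotient of $\F[y_{ij}:1\le i\le g,\ 1\le j\le m]$ in which a monomial is nonzero exactly when the following conditions hold: all its exponents are at most $2$; for each $i$ it involves at most one of $y_{i1},\dots,y_{im}$; and the indices $i$ at which an exponent $2$ occurs form a face of $\Sigma$. Its Hilbert series is
\begin{equation}\label{hilb}
\sum_{G\in\Sigma}(mx^2)^{|G|}(1+mx)^{g-|G|}.
\end{equation}

\begin{lem}\label{quotient}
Let $\Gamma$ be a vertex-induced triangulation containing $K(\Sigma,m)$, and let $\theta$ be any special l.s.o.p. Then $L_\theta(\Gamma)$ has a graded quotient $M$ with $M^{b+i}\cong B^i$ for all $i$, on which every linear form of $\F[\Gamma]$ acts as a linear form of $B$.
\end{lem}

\begin{proof}
Let $P$ be the polynomial ring with one variable $y_W$ for each block $W$. Let $\mathfrak a\subseteq P$ be the ideal spanned by the monomials which are divisible by some $y_{Z_l}^2$, or whose exponents $a_{ij}$ at the blocks $W_{ij}$ violate one of (K1)--(K3). A set $G$ of vertices of $K$ is a face of $K$ if and only if $\prod_Wy_W^{|G\cap W|}\notin\mathfrak a$.

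Write $\theta_i=\sum_v\theta_{iv}X_v$. For $v$ in a block $W$, the column $(\theta_{iv})_{i\in V}$ is supported on the label of $W$. That label has $|W|-1$ elements. So there are scalars $(\kappa_v)_{v\in W}$, not all zero, with $\sum_{v\in W}\theta_{iv}\kappa_v=0$ for all $i$. Send $X_v$ to $\kappa_vy_W$ for $v\in W$, and send the variables of all vertices outside $K$ to zero. This kills each $\theta_i$ and sends each nonface of $\Gamma$ into $\mathfrak a$. It therefore defines a surjective homomorphism $\F[\Gamma]/(\theta)\to P/\mathfrak a$.

The labels of the blocks cover $V$, and each has an element lying in no other. Thus a face of $K$ is interior if and only if it meets every block. A choice of one vertex with $\kappa_v\ne0$ from each block gives such a face. Hence the image $M$ of $L$ is the ideal of $P/\mathfrak a$ generated by the monomial $y=\prod_Wy_W$ of degree $b$. Up to a shift by $b$, this ideal is isomorphic to $P/(\mathfrak a:y)=B$.
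\end{proof}

The last ingredient is a form of the Clebsch--Gordan rule for two Jordan blocks of size two.

\begin{lem}\label{tensor}
Let $A$ and $\bar A$ be standard graded $\F$-algebras whose components of degree $2$ have dimension at least $2$. Then, for every linear form $\lambda$, the algebra $(A\otimes\bar A)/(\lambda)$ is nonzero in degree $3$.
\end{lem}

\begin{proof}
Write $\lambda=\alpha\otimes1+1\otimes\bar\alpha$. Choose a nonzero functional $f_2$ on $A^2$ with $f_2(\alpha^2)=0$, and put $f_1(a)=f_2(\alpha a)$ for $a\in A^1$. Define $\bar f_2$ and $\bar f_1$ in the same way for $\bar A$. We exhibit a nonzero functional $\omega$ on $(A\otimes\bar A)^3$ that kills all multiples of $\lambda$.

If $f_1\ne0$, take $\omega=f_2\otimes\bar f_1-f_1\otimes\bar f_2$. For $a\in A^1$ and $\bar a\in\bar A^1$, its value at $\lambda(a\otimes\bar a)$ is $f_1(a)\bar f_1(\bar a)-f_1(a)\bar f_1(\bar a)=0$. It also vanishes on $\lambda(A^2\otimes1)$ and on $\lambda(1\otimes\bar A^2)$, because $\bar f_1(\bar\alpha)=f_1(\alpha)=0$.

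If $f_1=0$, take $\omega=f_2\otimes f$, where $f$ is a nonzero functional on $\bar A^1$ with $f(\bar\alpha)=0$. Such an $f$ exists because $\dim\bar A^1\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{key} and Lemma \ref{realize}, each $K(\Sigma,m)$ is contained in a vertex-induced triangulation $\Gamma$, which does not depend on $\F$ or $\theta$. Let $M$ be the quotient given by Lemma \ref{quotient}.

(a) Take $m=2$, and let $\Sigma$ consist of two isolated vertices, realized by the two rays of $\R$. Then $g=2$, $h=1$, $|H|=6$, $c=1$, $b=5$ and $n=15$. In degrees at most $3$, the algebra $B$ agrees with $A\otimes A$, where
\[
A=\F[y_1,y_2]/(y_1y_2,\,y_1^3,\,y_2^3).
\]
By Lemma \ref{tensor}, no linear form maps $M^7$ onto $M^8$. So none maps $L^7$ onto $L^8$. Since $\ell_7=\ell_8$, none is injective on $L^7$.

(b) Let $\Gamma$ be as in (a), and put $e=n-15\ge2$. Let $\bar\Gamma$ be the stellar subdivision of a simplex with $e$ vertices at its barycenter. Its local $h$-polynomial is $x+\dots+x^{e-1}$. The join $\Gamma*\bar\Gamma$ is a vertex-induced triangulation of a simplex with $n$ vertices. A special l.s.o.p.\ for the join is a union of special l.s.o.p.'s for the factors, so its local face module is $L\otimes\bar L$.

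Given a linear form $\lambda=\alpha\otimes1+1\otimes\bar\alpha$, choose $0\ne u\in L^7$ with $\alpha u=0$, and choose $0\ne v\in\bar L^1$. Then $u\otimes v$ is a nonzero element of degree $8$, and
\[
\lambda^{n-16}(u\otimes v)=u\otimes\bar\alpha^{e-1}v=0 .
\]

(c) Let $\Sigma$ be the join of $R-1$ cycles of length $t$ and a pair of isolated vertices. It is realized by a product of complete fans in $\R^h$, where $h=2R-1$. Let $\varphi_i$ be the number of its faces with $i$ vertices, so that
\[
\sum_i\varphi_ix^i=(1+tx+tx^2)^{R-1}(1+2x).
\]
As $t\to\infty$, the ratio $\varphi_R/\varphi_{R-1}$ tends to $R+1$. Fix $t$ so that $\varphi_R>R\varphi_{R-1}$. By \eqref{hilb}, for $i\ge0$ we have
\[
\dim B^{g+i}=\varphi_i\,m^g+O(m^{g-1})\qquad(m\to\infty).
\]
Hence $\dim B^{g+R}>R\cdot\dim B^{g+R-1}$ for large $m$. Put $k=b+g+R-1$. Then $n=2k+1$ by \eqref{count}, and $\dim M^{k+1}>R\cdot\dim M^k$.
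\end{proof}

\section{Proof of Theorem \ref{balanced}}

Here there are no carriers to respect, and a convex construction suffices. The place of Theorem \ref{key} is taken by the following known fact; see \cite[Section 3]{IKN}. We include its short proof.

\begin{lem}\label{color}
Let $\Delta$ be a simplicial complex of dimension at most $d-1$, and let $K$ be a subcomplex which is properly colored with colors $1,\dots,d$. After stellar subdivisions of $\Delta$ at faces outside $K$, the coloring extends to a proper coloring of $\Delta$ with the same colors.
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=1$ being clear. First subdivide each edge joining two vertices of color $d$, leaving the new vertices uncolored. Then subdivide each face with $d$ vertices that has no vertex of color $d$, and give the new vertex color $d$. None of the subdivided faces lies in $K$. The vertices of color $d$ are now pairwise nonadjacent, and the other vertices induce a subcomplex $\Delta'$ of dimension at most $d-2$. Apply the induction hypothesis to $\Delta'$ and $K\cap\Delta'$, and carry out the resulting subdivisions in the whole complex. They create no edge between vertices of color $d$.
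\end{proof}

\begin{proof}[Proof of Theorem \ref{balanced}]
Let $Q$ be the union of the four-cycles $1234$ and $5678$. Let $D$ be the triangulation of the octagon $12\cdots8$ by the diagonals $13,14,15,57,58$, so that $Q\subseteq D$. Let $\bar Q\subseteq\bar D$ be a disjoint copy. The $2$-skeleton $J$ of $Q*\bar Q$ is a subcomplex of the $4$-sphere
\[
S=\partial(D*\bar D)=(D*\partial\bar D)\cup(\partial D*\bar D).
\]

We show that $S$ is polytopal. Let $u_1,\dots,u_8$ be the vertices of a regular octagon centered at the origin. Choose heights $t_i$ close to $1$ such that the upper hull of the points $(u_i,t_i)$ projects to $D$. Let $P\subseteq\R^2\times\R^2\times\R$ be the convex hull of the sixteen points $(u_i,0,t_i)$ and $(0,u_i,-t_i)$.

Given a triangle of $D$, let $\langle a,u\rangle+a_0$ be the affine function that agrees with the heights at its vertices. Then $a_0$ is close to $1$. Given also a side of the octagon, choose $\bar a$ such that $\langle\bar a,u_i\rangle+a_0=-t_i$ at its two ends. At the other six vertices we have $\langle\bar a,u_i\rangle+a_0>-t_i$, since this holds when $a_0$ and all $t_i$ equal $1$. Hence the inequality $z\le\langle a,u\rangle+\langle\bar a,\bar u\rangle+a_0$ defines a facet of $P$ with exactly the five chosen vertices. By symmetry, every facet of $S$ is a facet of $P$. As $S$ is a $4$-sphere, it follows that $S=\partial P$.

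The free sum of $P$ and three triangles is a simplicial $11$-polytope. Its boundary contains $K=J*T_1*T_2*T_3$, where $T_i$ consists of the three vertices of the $i$th triangle, without edges. Give each of the four four-cycles its own two colors, and give each $T_i$ a single color of its own. This is a proper coloring of $K$ with $11$ colors. Stellar subdivisions preserve polytopality, so Lemma \ref{color} yields a simplicial $11$-polytope whose boundary $\Delta$ is balanced and contains $K$ with this coloring.

Let $\theta$ be the colored l.s.o.p.\ and let $\lambda$ be a linear form. Write the restriction of $\lambda$ to $K$ as $\lambda_0+\lambda_1+\lambda_2+\lambda_3$, according to the four factors of the join. Then $\F[\Delta]/(\theta,\lambda)$ surjects onto
\[
\F[J]/(\theta,\lambda_0)\ \otimes\ \bigotimes_{i=1}^3\F[T_i]/(\theta,\lambda_i).
\]
Each of the last three factors has three variables and at most two linear relations, so it is nonzero in degree $1$. In degrees at most $3$, the algebra $\F[J]/(\theta)$ agrees with $A\otimes A$, where
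\[
A=\F[X_1,X_2,X_5,X_6]\big/\big((X_1^2,X_2^2,X_5^2,X_6^2)+(X_1,X_2)(X_5,X_6)\big).
\]
The component $A^2$ has basis $X_1X_2,\,X_5X_6$. By Lemma \ref{tensor}, the first factor is nonzero in degree $3$. Therefore $\F[\Delta]/(\theta,\lambda)$ is nonzero in degree $6$.
\end{proof}

\end{document}
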